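\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\cd}{\mathit{cd}}
\newcommand{\xd}{\mathit{xd}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\grid}{\mathsf{grid}}
\newcommand{\vp}{\varphi}
\newcommand{\fk}{\mathfrak}
\newcommand{\C}{\mathcal{C}}

\title{Kripke Completeness of Fusions of First-Order Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Kripke completeness does not transfer to fusions of full first-order modal logics, and identify the property on which transfer depends. The fusion of the logics of two elementary classes of frames is strongly and globally complete. If one component defines finiteness, as the logics of finite frames and of $(\omega,<)$ do, then its fusion with any non-trivial complete logic is Kripke incomplete. Both results hold for expanding and for constant domains, without equality. For constant domains, the fusion of two non-trivial complete logics is complete exactly when both frame classes are elementary, provided that one of the logics is not cyclic or that both are determined by countable frames. For logics of classes closed under subframes, this criterion holds for expanding domains too. Finally, completeness transfers for recursively axiomatisable constant-domain logics of countable frames, but not for recursively axiomatisable, strongly complete logics in general.
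\end{abstract}

\section{Introduction}

The fusion of two modal logics puts their axioms side by side and adds nothing that relates the two sets of modalities. A basic theorem about this operation says that the fusion of Kripke complete propositional logics is Kripke complete~\cite{KW91,FS96}. The corresponding question for first-order modal logics~\cite{Schurz11} has received only partial answers. Shehtman and Shkatov~\cite{SS24} proved that canonicity transfers, and Sernadas, Sernadas and Zanardo~\cite{SSZ02} obtained a preservation theorem for a more general semantics. Gasquet~\cite{Gasquet98} found an incomplete combination of two complete logics, one with the Barcan formula and one without. Most recently, Kontchakov, Shkatov and Wolter~\cite{KSW26} showed that completeness transfers for one-variable logics without equality and fails for one-variable logics with equality and non-rigid constants. They list the transfer of completeness for the full language as an open problem.

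We solve this problem for the language without equality, with both components under the same domain semantics. The answer turns on a property that plays no role in the propositional and one-variable transfer theorems: whether the frame classes are \emph{elementary}, that is, definable by a set of first-order sentences.

\begin{mtheorem}[Transfer]\label{m:1}
For both expanding and constant domains, the fusion of the logics of two elementary classes of frames is strongly and globally complete.
\end{mtheorem}

The proof uses the cactus construction of~\cite{GP92}, as in~\cite{KSW26}. The finitely many quasistates of~\cite{KSW26} are no longer available, and we glue models along special structures instead, in the manner of Robinson's joint consistency theorem. Isomorphism theorems are put to a similar use in~\cite{GNZ08}.

Call a complete logic \emph{non-trivial} if one of its frames has an edge between distinct worlds. A logic \emph{defines finiteness} if one of its consistent sentences forces an order on the individuals to be finite without bounding its size (Definition~\ref{d:fin}). Examples are the first-order logics of all finite frames, of finite clusters, of $\mathbf{GL}$-frames, of $\mathbf{Grz}$-frames and of $(\omega,<)$.

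\begin{mtheorem}[Non-Transfer]\label{m:2}
For both expanding and constant domains, the fusion of a complete logic that defines finiteness with any non-trivial complete logic is Kripke incomplete.
\end{mtheorem}

The proof uses a twisted double cover of a grid, related to the construction of Cai, F\"urer and Immerman~\cite{CFI92}. No such cover exists if both sides of the grid are finite. The fusion can declare each side finite at a different world, but it cannot combine the two declarations.

Our main result shows that, in wide generality, Theorem~\ref{m:1} accounts for all cases of transfer. A logic is \emph{cyclic} if it contains $p\to\Box\Diamond^{\le m}p$ for some $m$.

\begin{mtheorem}[Classification]\label{m:3}
The fusion of two non-trivial complete logics is Kripke complete if and only if the classes of all frames of both logics are elementary. This holds
\begin{itemize}
\item for constant domains, if at least one of the logics is not cyclic;
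\item for constant domains, if both logics are determined by countable frames;
\item for expanding and constant domains, if both are determined by classes closed under subframes.
\end{itemize}
\end{mtheorem}

In particular, for an arbitrary complete constant-domain logic, adding one free modality preserves completeness if and only if its class of frames is elementary. The proof names worlds by individuals, following Zoghifard and Pourmahdian~\cite{ZP18}, and adapts the back-and-forth argument of Lindstr\"om~\cite{Lind69}. The cases that Theorem~\ref{m:3} leaves open are described in Section~\ref{s:disc}.

The examples for Theorem~\ref{m:2} are not recursively axiomatisable, so one may ask what happens for logics that are.

\begin{mtheorem}[Axiomatisable Components]\label{m:4}
Completeness transfers for recursively axiomatisable constant-domain logics determined by countable frames. However, there is a recursively axiomatisable, strongly complete constant-domain logic whose fusion with every non-trivial complete constant-domain logic is Kripke incomplete.
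\end{mtheorem}

\section{Preliminaries}

We follow~\cite{GSS09}. The language $\mathcal L_M$ has countably many variables, countably many predicate letters of each arity $n\ge0$, the symbols $\neg,\land,\exists$, and an operator $\Box_a$ for each $a$ in a finite non-empty set $M$. It has no equality, constants or function symbols. When $M$ is clear, we write $\Box\vp$ for $\bigwedge_{a\in M}\Box_a\vp$ and $\Box^{\le n}\vp$ for $\bigwedge_{j\le n}\Box^j\vp$, with duals $\Diamond$ and $\Diamond^{\le n}$.

An \emph{$M$-logic} is a set of formulas that contains the classical validities and the $\mathbf K$-axioms and is closed under modus ponens (MP), generalisation (Gen), necessitation (Nec) and predicate substitution. Throughout, $L_i$ is an $M_i$-logic and $M_1\cap M_2=\emptyset$. The \emph{fusion} $L_1\otimes L_2$ is the least $(M_1\cup M_2)$-logic containing $L_1\cup L_2$. An \emph{instance of $L_i$} is a substitution instance, in the joint language, of a member of $L_i$.

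A \emph{frame} is a structure $\fk F=(W,(R_a)_{a\in M})$ with $W\neq\emptyset$ and binary $R_a$. A \emph{subframe} is its restriction to a non-empty subset of $W$. A \emph{predicate frame} adds non-empty domains $D_w$ such that $D_w\subseteq D_v$ whenever $wR_av$. In a \emph{model}, each world $w$ also \emph{carries} a classical structure with universe $D_w$; letters that we leave unspecified are empty. A formula is \emph{true at $w$} if it holds there under all assignments into $D_w$. It is \emph{true in the model} if it is true at all worlds, and \emph{valid} on a predicate frame if it is true in all models on it. A logic is \emph{Kripke complete} if it is the set of formulas valid on some class of predicate frames.

Every model is an \emph{$\xd$-model}, and a \emph{$\cd$-model} is one in which all $D_w$ coincide. Let $d\in\{\xd,\cd\}$. For a class $\C$ of frames, $\Log_d\C$ is the set of formulas true in all $d$-models on frames in $\C$. As in~\cite{KSW26}, such a logic is called \emph{$d$-complete}, and we say that $\C$ \emph{determines} it. The word `complete' in the introduction refers to this notion. It implies Kripke completeness, so our negative results concern the weaker property.

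We write $\Fr_dL$ for the class of frames $\fk F$ with $L\subseteq\Log_d\{\fk F\}$. It is closed under disjoint unions and generated subframes, and $\Fr_\xd L\subseteq\Fr_\cd L$. A $d$-complete logic $L$ is \emph{non-trivial} if a frame in $\Fr_dL$ has an edge between distinct worlds. It is \emph{strongly $d$-complete} if every $L$-consistent set of sentences is true at a world of a $d$-model on a frame in $\Fr_dL$. It is \emph{globally $d$-complete} if $\psi$ is derivable from $L\cup\{\vp\}$ by MP, Gen and Nec whenever $\psi$ is true in all such models in which $\vp$ is true.

We use the following standard facts~\cite{GSS09}.
\begin{description}
\item[(P1)] Every member of $L_1\otimes L_2$ is derivable by MP, Gen and Nec from finitely many instances of $L_1$ and $L_2$. These rules preserve truth in a model. So a sentence is consistent in the fusion if, for each finite set of instances, it is true at some world of a model in which these instances are true.
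\item[(P2)] Let $V$ be a set of worlds of a model for the joint language. If $V$ is closed under $M_i$-successors and the predicate $M_i$-frame on $V$ validates $L_i$, then all instances of $L_i$ are true throughout $V$.
\item[(P3)] Truth is preserved if we replace each domain $D_w$ by $D_w\times K$, for a fixed set $K\ne\emptyset$, and pull the predicates back along the projection.
\item[(P4)] Every $\cd$-complete logic contains the Barcan formulas. In a predicate frame validating them, $wR_av$ implies $D_w=D_v$.
\end{description}

Models are regarded as two-sorted first-order structures, and modal formulas as first-order formulas about them by the standard translation. A frame or model is \emph{pointed} if it has a distinguished world, its \emph{root}. We write $\equiv_k$ for agreement on sentences of quantifier rank at most $k$. In a finite relational signature, each $\equiv_k$-class is defined by one sentence, and $\equiv_k$ is preserved by disjoint unions whose parts are marked by predicates.

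Besides the compactness, L\"owenheim--Skolem, \L o\'s and Fra\"iss\'e theorems, we need two tools from model theory~\cite{CK90,Hodges93}. The first is the Keisler--Shelah theorem: elementarily equivalent structures have isomorphic ultrapowers. The second concerns special structures of cardinality $\kappa=\beth_\omega$ in countable signatures. Every theory with an infinite model has such a model, and any two that are elementarily equivalent are isomorphic. An infinite structure whose universe and relations are definable in such a structure from one parameter is again special of cardinality $\kappa$.

Finally, we need to simulate equality. Let $\theta$ be a classical sentence with equality in a finite relational signature, and let $\approx$ be a new binary letter. We write $\theta^\approx$ for the equality-free sentence saying that $\approx$ is a congruence for this signature and that the quotient satisfies $\theta$. If $\theta^\approx$ is true at a world, we call the quotient the structure \emph{coded} at that world.

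\section{Fusions of Logics of Elementary Classes}

Theorem~\ref{m:1} is a consequence of the following statement.

\begin{theorem}\label{t:transfer}
Let $d\in\{\xd,\cd\}$ and $L_i=\Log_d\C_i$, where $\C_1$ and $\C_2$ are elementary. Let $\Theta\supseteq L_1\otimes L_2$ be closed under MP, Gen and Nec. Let $\Gamma$ be a set of sentences such that $\Theta$ contains no negation of a finite conjunction of members of $\Gamma$. Then there is a $d$-model in which $\Theta$ is true, $\Gamma$ is true at some world, and the $M_i$-reduct of the frame is in $\Fr_dL_i$, for $i=1,2$.
\end{theorem}

Such a frame is in $\Fr_d(L_1\otimes L_2)$. Taking $\Theta=L_1\otimes L_2$ gives strong completeness. For global completeness, take for $\Theta$ the closure of $(L_1\otimes L_2)\cup\{\vp\}$ under the three rules, and let $\Gamma$ consist of the negation of the universal closure of $\psi$.

\begin{proof}
For every formula $\chi(\bar x)$ of the joint language, with $\bar x$ listing its free variables, take a \emph{surrogate} letter $P_\chi$ of arity $|\bar x|$. For a formula $\alpha$ built from surrogates, let $\alpha^\sharp$ be the result of substituting $\chi$ for each $P_\chi$. Let $\Theta_i$ be the set of $M_i$-formulas $\alpha$ built from surrogates such that $\alpha^\sharp\in\Theta$. Let $\Theta_0$ be the set of those without modalities. Then $\Theta_i$ is closed under MP, Gen and Nec, and it contains $\Log_d\C_i$ in the surrogate language. It also contains the formulas
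\begin{equation}\label{e:bridge}
\begin{gathered}
P_{\neg\chi}\leftrightarrow\neg P_\chi,\qquad
P_{\chi\land\chi'}\leftrightarrow P_\chi\land P_{\chi'},\qquad
P_{\exists y\chi}\leftrightarrow\exists y\,P_\chi,\\
P_{\Box_a\chi}\leftrightarrow\Box_aP_\chi\quad(a\in M_i),\qquad
P_{Q(\bar y)}\leftrightarrow P_{Q(x_1,\dots,x_n)}(\bar y),
\end{gathered}
\end{equation}
where $Q$ is an $n$-ary letter and omitted arguments are the free variables of the subscript.

Given finitely many letters, call two elements of a structure \emph{twins} if exchanging one for the other in a single argument place of one of these letters never changes its truth value. This is a congruence, definable without equality. A structure is \emph{fat} if, for each finite set of letters, every element has infinitely many twins. This condition is expressed by a set of first-order sentences.

Two fat structures satisfying the same equality-free sentences are elementarily equivalent. Indeed, for each finite set of letters their quotients by the twin relation are elementarily equivalent. A winning strategy in the Ehrenfeucht--Fra\"iss\'e game on the quotients lifts to the structures, because all classes are infinite.

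A \emph{state} is a fat special structure of cardinality $\kappa$, in the signature of surrogates, in which $\Theta_0$ is true. An \emph{$i$-piece} is a pointed $d$-model in which $\Theta_i$ is true and every world carries a state, and whose frame is the subframe of a member of $\C_i$ generated by the root.

\medskip\noindent\emph{Claim.} Every state $\fk A$ is carried by the root of an $i$-piece, for $i=1,2$.

\smallskip
Let $\beta$ be an equality-free sentence true in $\fk A$, and let $\gamma$ be a conjunction of universal closures of members of $\Theta_i$. Then $\beta\land\Box^{\le n}\gamma$ is true at a world of a $d$-model on a frame in $\C_i$. Otherwise $\Box^{\le n}\gamma\to\neg\beta$ would be in $\Theta_i$, and so $\neg\beta$ would be in $\Theta_0$. By (P3) with $K=\omega$, we may assume that all worlds of this model carry fat structures.

As $\C_i$ is elementary, compactness gives one pointed $d$-model on a frame in $\C_i$ whose worlds carry fat structures and whose root satisfies all the sentences $\beta\land\Box^{\le n}\gamma$. We choose it special of cardinality $\kappa$. In the submodel generated by the root, $\Theta_i$ is true. Each world carries a structure definable from that world, hence a state. The state at the root is elementarily equivalent to $\fk A$, and therefore isomorphic to it. Renaming individuals proves the claim.

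\medskip
The set $\Theta_0\cup\{P_\gamma\mid\gamma\in\Gamma\}$, with formulas read universally, is classically consistent by the assumption on $\Gamma$. It has a fat model by (P3), so it is true in some state. Start with one world carrying this state. At each of $\omega$ steps, for $i=1,2$ and each world that does not yet lie in an $i$-piece, attach an $i$-piece whose root is this world with its state. The other worlds of the piece, and its individuals outside the root domain, are chosen fresh.

In the limit, each world lies in exactly one $1$-piece and one $2$-piece. We obtain a $d$-model whose $M_i$-reduct is the disjoint union of the $i$-pieces, so the frame of this reduct is in $\Fr_dL_i$. Interpret each original letter $Q$ as $P_{Q(x_1,\dots,x_n)}$. By induction on $\chi$, using~\eqref{e:bridge}, $\chi(\bar e)$ holds at a world iff $P_\chi(\bar e)$ holds in its state. Thus $\Gamma$ is true at the initial world. If $\chi\in\Theta$, then $P_\chi\in\Theta_0$, and so $\chi$ is true everywhere.
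\end{proof}

\section{Fusions of Logics Defining Finiteness}

A \emph{ranking} of a set is a relation $\prec$ such that $x\prec y$ iff $f(x)<f(y)$, for some map $f$ onto a linear order. We call $f(x)$ the \emph{rank} of $x$ and this order the \emph{rank order}. A linear order is \emph{discrete} if it has a first and a last element, every element but the last has an immediate successor, and every element but the first has an immediate predecessor. Let $\disc$ be an equality-free sentence saying that $\prec$ is a ranking with a discrete rank order, and let
\[
\asc\ =\ \exists x\,Z(x)\ \land\ \forall x\,\bigl(Z(x)\to\exists y\,(Z(y)\land x\prec y)\bigr).
\]

\begin{definition}\label{d:fin}
A logic $L$ \emph{defines finiteness} if there is a sentence $\fin$, not containing $Z$, such that
\begin{description}
\item[(F1)] $\fin\to\disc\land\neg\asc$ belongs to $L$;
\item[(F2)] $\fin\land\exists x_1\dots\exists x_m\,(x_1\prec x_2\land\dots\land x_{m-1}\prec x_m)$ is $L$-consistent, for every $m\ge2$.
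\end{description}
\end{definition}

If $\fin$ is true at a world of a model on a predicate frame validating $L$, then $\prec$ has finitely many ranks there. Otherwise there would be an infinite $\prec$-ascending sequence, and reinterpreting $Z$ as the set of its terms would refute (F1).

\begin{proposition}\label{p:examples}
For $d\in\{\xd,\cd\}$, the logic $\Log_d\C$ defines finiteness in each of these cases.
\begin{enumerate}
\item For some $a\in M$, the numbers of $R_a$-successors of worlds of frames in $\C$ are finite but unbounded.
\item $\C$ consists of transitive antisymmetric monomodal frames and has arbitrarily long finite chains. Moreover, either no frame in $\C$ has an infinite ascending chain, or all frames in $\C$ are linear with finite intervals.
\end{enumerate}
\end{proposition}

\begin{proof}
In case 1, let $\fin$ be
\[
\disc\land\forall x\,\Diamond_aN(x)\land\forall x\forall y\,\bigl(x\prec y\to\Box_a\neg(N(x)\land N(y))\bigr).
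\]
It forces the number of ranks to be at most the number of successors, which gives (F1). In case 2, let $\fin$ be
\[
\disc\land\forall x\,\Diamond N(x)\land\forall x\forall y\,\bigl(x\prec y\to\Box(N(x)\to\Diamond N(y))\land\Box(N(y)\to\neg N(x)\land\Box\neg N(x))\bigr).
\]
An infinite $\prec$-ascending sequence then yields an infinite ascending chain of worlds. In a linear frame, pick one individual $x$ of each rank and a successor satisfying $N(x)$; this embeds the rank order in an interval. So (F1) holds under either assumption.

For (F2), use the domain $\{1,\dots,m\}$ with its natural order. Make $N(j)$ true only at the $j$th of $m$ distinct successors, which in case 2 are taken along a chain.
\end{proof}

The rest of this section proves Theorem~\ref{m:2} in the following form.

\begin{theorem}\label{t:nontransfer}
Let $d\in\{\xd,\cd\}$ and let $L_1$ and $L_2$ be $d$-complete. If $L_1$ defines finiteness and $L_2$ is non-trivial, then $L_1\otimes L_2$ is Kripke incomplete.
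\end{theorem}

We need two ingredients. The first is a way of building models for the joint language around given $M_1$-models, whose frames need not validate $L_1$.

\begin{definition}
A \emph{scaffold} is an $(M_1\cup M_2)$-frame with finitely many distinguished worlds, called \emph{sockets}, satisfying three conditions. Its $M_2$-reduct is in $\Fr_\cd L_2$. No $M_1$-edge is incident with a socket. The $M_1$-reduct on the other worlds is a possibly empty disjoint union of frames in $\Fr_\cd L_1$.
\end{definition}

Scaffolds are obtained by the cactus construction. Start with a frame from $\Fr_\cd L_1$ or $\Fr_\cd L_2$. At each world that does not yet lie in a frame for $L_i$, attach a fresh frame from $\Fr_\cd L_i$ sharing only that world, and repeat $\omega$ times. The intended sockets are skipped when $i=1$. An attachment never shortens a path between old worlds. Fix a scaffold $\fk T$ with one socket.

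Let $\fk H$ be a scaffold with sockets $v_1,\dots,v_s$. Let $\fk N_1,\dots,\fk N_s$ be pointed $M_1$-models with disjoint sets of worlds whose roots carry the same structure. We define the model $\fk H[\fk N_1,\dots,\fk N_s]$ as follows. Identify the root of $\fk N_j$ with $v_j$, and let every world of $\fk H$ carry the common root structure. At every other world $u$ of $\fk N_j$, attach a fresh copy of $\fk T$ by its socket. The new worlds of this copy have domain $D_u$ and empty predicates. We call the $\fk N_j$ the \emph{grafts}.

\begin{lemma}\label{l:graft}
\begin{enumerate}
\item In any model on the predicate frame of $\fk H[\fk N_1,\dots,\fk N_s]$, all instances of $L_2$ are true, and all instances of $L_1$ are true outside the grafts. The latter are also true throughout the $j$th graft if its predicate frame validates $L_1$.
\item Suppose the grafts are obtained from a structure $\fk S$, of a fixed finite relational signature, by a fixed first-order interpretation. For every formula $\alpha$ and every $j$, there is $k$ such that the truth of $\alpha$ throughout the $j$th graft in $\fk H[\fk N_1,\dots,\fk N_s]$ depends only on the $\equiv_k$-class of $\fk S$.
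\end{enumerate}
\end{lemma}

\begin{proof}
The $M_2$-reduct is a disjoint union of frames for $L_2$, each with a constant domain. The same holds for $L_1$ and the $M_1$-reduct outside the grafts. So item 1 follows from (P2).

For item 2, represent a world in the copy of $\fk T$ at $u$ by the pair consisting of $u$ and a world of $\fk T$. The whole model is then uniformly interpreted in the disjoint union of $\fk S$, $\fk H$ and $\fk T$, with the sockets marked. The statement that $\alpha$ is true throughout the $j$th graft becomes a first-order sentence about this union. Let $k$ be its quantifier rank, and recall that disjoint unions preserve $\equiv_k$.
\end{proof}

The second ingredient is combinatorial. Let $I$ and $J$ be discrete orders with at least two elements each. A \emph{cell} is an element of $I\times J$, and a \emph{square} is a set $\{i,i+1\}\times\{j,j+1\}$.

\begin{definition}
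A \emph{twisted grid} over $(I,J)$ is a set $S$ with a two-to-one map onto $I\times J$, a binary relation $E$ and subsets $X$ and $Y$, such that:
\begin{description}
\item[(T1)] $E$ relates only elements lying over a common square. Over each square it is an equivalence relation with two classes, each containing one element over each of the four cells.
\item[(T2)] $X$ consists of one element over each cell of the bottom row and the left column. $Y$ consists of one element over each cell of the top row and the right column. Elements of $X$ over a common square are $E$-related, and so are elements of $Y$ over a common square.
\item[(T3)] $X$ and $Y$ have the same element over the bottom right corner and different elements over the top left corner.
\end{description}
\end{definition}

\begin{lemma}\label{l:grid}
A twisted grid over $(I,J)$ exists iff $I$ or $J$ is infinite. If both are infinite, then any two twisted grids over $(I,J)$ are isomorphic by a map that preserves the underlying cells.
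\end{lemma}

\begin{proof}
Call two cells equivalent if they are a finite distance apart in each coordinate, and call the equivalence classes \emph{regions}. A region is isomorphic to a product of two intervals of $\mathbb Z$, and each square lies within one region.

Consider a twisted grid and a region. Label the two elements over one cell by $0$ and $1$. Transport the labels by $E$ along the row of this cell, and then from this row along every column. By (T1) and induction on the distance from the initial row, two elements over a common square are $E$-related iff they have the same label. So the part of $S$ over the region splits into two \emph{sheets}, which determine $E$. The cells under $X$ in the region, if there are any, form a path. By (T2), the part of $X$ over the region therefore lies in one sheet. The same holds for $Y$.

If $I$ and $J$ are finite, there is only one region, and (T3) is impossible. If one of them is infinite, the two corners in (T3) lie in different regions. Take $S=I\times J\times\{0,1\}$, and let $E$ relate elements over a common square that have the same label. Give $X$ the label $0$ everywhere. Give $Y$ the label $0$ over the region of the bottom right corner and $1$ elsewhere. This is a twisted grid.

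If both orders are infinite, only the regions of these two corners meet both $X$ and $Y$. In each of them, (T3) determines whether $X$ and $Y$ lie in the same sheet. We can therefore match the sheets of two twisted grids region by region so that $X$ and $Y$ are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nontransfer}]
Let $\fin_1$ and $\fin_2$ be copies of $\fin$ in disjoint sets of letters, with rankings $\prec_1$ and $\prec_2$. Take new letters $G,E,X,Y,\approx$. Let $\grid$ be a classical sentence saying the following. The restrictions of $\prec_1$ and $\prec_2$ to $G$ are rankings with discrete rank orders of size at least two. The set $G$, with $E$, $X$ and $Y$, is a twisted grid over these orders, each element lying over the pair of its ranks. Choose a frame in $\Fr_dL_2$ with an edge $rR_bv$, where $r\ne v$, and put
\[
\vp\ =\ \fin_1\ \land\ \Diamond_b\fin_2\ \land\ \forall x\forall y\,\bigl(x\prec_2y\to\Box_b(x\prec_2y)\bigr)\ \land\ \grid^\approx.
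\]

Suppose $\vp$ is true at a world $w$ of a model on a predicate frame validating $L_1\otimes L_2$. Then $\prec_1$ has finitely many ranks at $w$, and $\prec_2$ has finitely many ranks at some successor of $w$. By the third conjunct, $\prec_2$-chains at $w$ have bounded length. So the twisted grid coded at $w$ lies over two finite orders, contrary to Lemma~\ref{l:grid}. Hence $\neg\vp$ is valid on every predicate frame validating the fusion. It remains to show that $\vp$ is consistent in the fusion.

\medskip\noindent\emph{Step 1: configurations.}
For $m\ge2$, (F2) and $d$-completeness give a pointed $d$-model $\fk P^m$ on a frame in $\Fr_dL_1$ whose root satisfies $\fin$ and has at least $m$ ranks. We retain only the letters of $\fin$. Let $U$ be a non-principal ultrafilter on the indices, and let $\fk P=\prod_m\fk P^m/U$. The root of $\fk P$ satisfies $\fin$ and has an infinite discrete rank order.

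Let $\fk P_1$ and $\fk P_2$ be pointed $d$-models whose roots satisfy $\fin$ and have rank orders $I_1$ and $I_2$ of size at least two. A \emph{configuration over $(\fk P_1,\fk P_2)$} is the disjoint union of $\fk P_1$, $\fk P_2$ and a twisted grid $S$ over $(I_1,I_2)$, together with two binary relations. The $j$th relation links each element over $(i_1,i_2)$ to the individuals of rank $i_j$ at the root of $\fk P_j$. Being a configuration is a first-order property.

By Lemma~\ref{l:grid}, there are configurations $\fk S$ over $(\fk P,\fk P)$ and $\fk S_m$ over $(\fk P^m,\fk P)$. The ultraproduct $\fk S'=\prod_m\fk S_m/U$ is a configuration over $(\fk P,\fk P^U)$, where $\fk P^U$ is the ultrapower. The parts of $\fk S$ and $\fk S'$ without the grids are elementarily equivalent. So $\fk S$ and $\fk S'$ have ultrapowers in which these parts are isomorphic. In these ultrapowers both rank orders are infinite, and Lemma~\ref{l:grid} extends the isomorphism to the grids. Hence $\fk S\equiv\fk S'$. By \L o\'s's theorem, and by symmetry, we obtain:
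\begin{quote}
$(*)$ For every $k$, the structure $\fk S$ is $\equiv_k$-equivalent to a configuration over some $(\fk P^m,\fk P)$, and also to a configuration over some $(\fk P,\fk P^m)$.
\end{quote}

\noindent\emph{Step 2: the model of a configuration.}
Extend the chosen frame for $L_2$ to a scaffold $\fk H$ with sockets $r$ and $v$. Consider a configuration over $(\fk P_1,\fk P_2)$ with grid $S$, and let $\Delta_j$ be the root domain of $\fk P_j$. Using (P3), let $\fk N_1$ be $\fk P_1$ with domains $D_w\times\Delta_2\times S$, written in the letters of $\fin_1$. Let $\fk N_2$ be $\fk P_2$ with domains $\Delta_1\times D_w\times S$, written in the letters of $\fin_2$.

Both roots now have the domain $\Delta_1\times\Delta_2\times S$. We expand them to one common structure, in which the letters of $\fin_j$ are interpreted as at the root of $\fk N_j$. For triples $x$ and $y$ we put:
\begin{itemize}
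\item $G(x)$ iff $x_3$ lies over the pair of ranks of $x_1$ and $x_2$;
\item $x\approx y$ iff $x_j$ and $y_j$ have equal ranks for $j=1,2$, and $x_3=y_3$;
\item $E$, $X$ and $Y$ are pulled back from $S$ along the third projection.
\end{itemize}
The $G$-part of the quotient by $\approx$ is a copy of $S$. Consider the model $\fk H[\fk N_1,\fk N_2]$, with $\fk N_1$ grafted at $r$ and $\fk N_2$ at $v$. Here $\fin_1$ and $\grid^\approx$ are true at $r$, and $\fin_2$ is true at $v$. All $R_b$-successors of $r$ lie in $\fk H$ and carry the same structure as $r$. So $\vp$ is true at $r$. The grafts are obtained from the configuration by a fixed first-order interpretation.

\medskip\noindent\emph{Step 3: the instances.}
Let $\fk M$ be the model obtained from $\fk S$. By Lemma~\ref{l:graft}(1), we need only check an instance $\alpha$ of $L_1$ in the two grafts. For a configuration over $(\fk P^m,\fk P)$, the first graft is a $d$-model on a frame in $\Fr_dL_1$, so $\alpha$ is true throughout it. By $(*)$ and Lemma~\ref{l:graft}(2), $\alpha$ is true throughout the first graft of $\fk M$. The second graft is treated in the same way, using configurations over $(\fk P,\fk P^m)$. Thus all instances are true in $\fk M$, and $\vp$ is consistent by (P1).
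\end{proof}

\section{Classification of Complete Fusions}

We now show that elementarity is necessary for transfer. The precise form of Theorem~\ref{m:3} is as follows.

\begin{theorem}\label{t:class}
Let $L_1$ and $L_2$ be non-trivial $d$-complete logics, and assume one of the following:
\begin{description}
\item[(C1)] $d=\cd$, and at least one of $L_1,L_2$ is not cyclic;
\item[(C2)] $d=\cd$, and both logics are determined by classes of countable frames;
\item[(C3)] $d\in\{\xd,\cd\}$, and both logics are determined by classes closed under subframes.
\end{description}
Then the following are equivalent:
\begin{description}
\item[(E1)] $L_1\otimes L_2$ is Kripke complete;
\item[(E2)] $L_1\otimes L_2$ is strongly and globally $d$-complete;
\item[(E3)] each of $L_1,L_2$ is determined by an elementary class;
\item[(E4)] $\Fr_dL_1$ and $\Fr_dL_2$ are elementary.
\end{description}
\end{theorem}

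Suppose that $L$ is a $d$-complete $M$-logic and $\Fr_dL$ is not elementary. Then some frame $\fk F\notin\Fr_dL$ satisfies the first-order theory of $\Fr_dL$. So we can fix the following data:
\begin{description}
\item[(O1)] a sentence $\psi$ with $\neg\psi\in L$, and a $d$-model $\fk K$ on $\fk F$ in which $\psi$ is true at a world $o$;
\item[(O2)] for each $k$, a pointed frame $(\fk F_k,o_k)\equiv_k(\fk F,o)$ with $\fk F_k\in\Fr_dL$.
\end{description}
The frames in (O2) exist because the existence of a world with the $\equiv_k$-type of $o$ is expressed by one sentence. Let $n$ be the modal depth of $\psi$.

Let $\tau$ consist of unary letters $W$ and $O$ and binary letters $R_a$, for $a\in M$. A structure \emph{contains a pointed frame} if $O$ is a singleton subset of $W$ and all $R_a$ are relations on $W$. With a new unary letter $N$, read as `$x$ names the current world', let $\nu$ be the conjunction of the following sentences, for all $a\in M$:
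\begin{align}
&\exists x\,(O(x)\land N(x))\ \land\ \Box^{\le n}\exists x\,N(x),\tag{N1}\\
&\forall x\forall y\,\bigl(\Diamond^{\le n}(N(x)\land N(y))\to x\approx y\bigr),\tag{N2}\\
&\forall x\forall y\,\bigl(\Diamond^{\le n}(N(x)\land\Diamond_aN(y))\to R_a(x,y)\bigr),\tag{N3}\\
&\forall x\forall y\,\bigl(R_a(x,y)\to\Box^{\le n}(N(x)\to\Diamond_aN(y))\bigr).\tag{N4}
\end{align}
These are bounded-depth variants of sentences used in~\cite{ZP18}.

If $\fk A$ contains a pointed frame, let $\fk N(\fk A)$ be the following pointed $\cd$-model on that frame. Each world carries $\fk A$, the letter $\approx$ is identity, and $N(x)$ holds at $w$ iff $x=w$. At the root of $\fk N(\fk A)$, the sentence $\nu$ is true and $\fk A$ is coded. The next lemma is a converse.

\begin{lemma}\label{l:naming}
Let $\nu$ be true at a world $u$ of a $d$-model on a frame $\fk G$. Suppose the structure coded at $u$ contains a pointed frame $(\fk F',o')$, and $\psi$ is true at $o'$ in some $d$-model on $\fk F'$. Then $\psi$ is true at $u$ in some $d$-model on a subframe of $\fk G$. If $d=\cd$, this subframe can be taken to be $\fk G$.
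\end{lemma}

\begin{proof}
Call a world \emph{named} if $N(e)$ holds there for some $e\in D_u$. Let $V$ be the set of worlds reachable from $u$ by a path of length at most $n$ through named worlds. By (N2), the names of $w\in V$ lie in one $\approx$-class $h(w)$. By (N1), $u\in V$ and $h(u)=o'$. By (N3), $h$ is a homomorphism from the subframe on $V$ to $\fk F'$. If $w$ is at distance less than $n$ from $u$ within $V$, then (N4) shows that every $R_a$-successor of $h(w)$ is the image of an $R_a$-successor of $w$ in $V$.

Let each $w\in V$ carry the structure carried by $h(w)$ in the given model of $\psi$. Since $h$ is a homomorphism, this is a $d$-model. By induction on formulas, if $w$ is at distance $j$ from $u$ within $V$, then $w$ and $h(w)$ agree on all formulas of modal depth at most $n-j$. So $\psi$ is true at $u$.

If $d=\cd$, then (N1) makes every world within distance $n$ of $u$ named. So $V$ contains all these worlds, and any extension of the new model to a $\cd$-model on $\fk G$ will do.
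\end{proof}

Cases (C2) and (C3) reduce to Theorem~\ref{t:nontransfer} by an adaptation of Lindstr\"om's argument~\cite{Lind69}.

\begin{lemma}\label{l:lind}
Let $L=\Log_d\C$, where either $d=\cd$ and all frames in $\C$ are countable, or $\C$ is closed under subframes. If $\Fr_dL$ is not elementary, then $L$ defines finiteness.
\end{lemma}

\begin{proof}
Fix the data (O1) and (O2). Let $\theta$ be a classical sentence, in a finite signature extending $\tau$, that says the following.
\begin{itemize}
\item The structure contains a pointed frame $(\fk F',o')$. In separate symbols, it also describes a $d$-model on a frame $\fk F''$ with $\psi$ true at a distinguished world $o''$.
\item The relation $\prec$ is a ranking of the universe with a discrete rank order.
\item By means of a ternary relation, each element of a set $\Pi$ codes a partial isomorphism from $\fk F'$ to $\fk F''$ that takes $o'$ to $o''$. Some element of $\Pi$ has the first rank.
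\item Let $p\in\Pi$ have a rank $i$ that is not the last. Then every world of $\fk F'$ is in the domain of an extension of $p$ in $\Pi$ of rank $i+1$, and every world of $\fk F''$ is in the range of such an extension.
\end{itemize}
Put $\fin=\nu\land\theta^\approx$.

By (O2) and Fra\"iss\'e's theorem, for each $k$ there is a back-and-forth system $\Pi_0,\dots,\Pi_k$ between $(\fk F_k,o_k)$ and $(\fk F,o)$. Form the disjoint union of $\fk F_k$, $\fk K$ and the set of pairs $(p,i)$ with $p\in\Pi_i$. Give $(p,i)$ rank $i$ and all other elements rank $0$. This is a model $\fk A$ of $\theta$ with $k+1$ ranks. The root of $\fk N(\fk A)$ satisfies $\fin$, and its frame is $\fk F_k\in\Fr_dL$. This proves (F2).

Clearly $\fin$ implies $\disc$. Suppose that $\fin\land\asc$ is true at a world $u$ of a $d$-model on a frame in $\C$. Pass to a countable elementary submodel containing $u$. If the frames in $\C$ are countable, keep all the worlds. Under either hypothesis, the new frame $\fk G$ is in $\C$.

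The structure coded at $u$ is now countable, and its rank order is infinite. A back-and-forth construction along the ranks $0,1,2,\dots$ gives an isomorphism $(\fk F',o')\cong(\fk F'',o'')$. So $\psi$ is true at $o'$ in a $d$-model on $\fk F'$. By Lemma~\ref{l:naming}, $\psi$ is true at a world of a $d$-model on a frame in $\C$. This contradicts $\neg\psi\in L$ and proves (F1).
\end{proof}

Case (C1) needs a different argument. We place a description of $\fk K$ at a world that a graft on $\fk F$ cannot see.

\begin{lemma}\label{l:oneway}
Let $L_1$ and $L_2$ be $\cd$-complete, and suppose $\Fr_\cd L_1$ is not elementary. If $L_2$ is not cyclic, or if $L_1$ is not cyclic and $L_2$ is non-trivial, then $L_1\otimes L_2$ is Kripke incomplete.
\end{lemma}

\begin{proof}
We first choose scaffolds. Suppose $L_2$ is not cyclic. As $M_2$ is finite, there is $b\in M_2$ such that, for each $m$, some frame in $\Fr_\cd L_2$ has an edge $rR_bv$ and no path of length at most $m$ from $v$ to $r$. Extend this frame to a scaffold $\fk H_m$ with the single socket $v$, and put $\boxtimes=\Box_b$.

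In the other case, take such an edge $rR_ar'$ in a frame in $\Fr_\cd L_1$, with $a$ independent of $m$. Attach at $r'$ a fixed frame from $\Fr_\cd L_2$ with an edge $r'R_bv$, where $v\ne r'$. Extend the result to a scaffold $\fk H_m$ with the single socket $v$, and put $\boxtimes=\Box_a\Box_b$.

In both cases, $v$ is $\boxtimes$-accessible from $r$, and there is no path of length at most $m$ from $v$ to $r$. After grafting, all worlds that are $\boxtimes$-accessible from $r$ still lie in $\fk H_m$.

Fix the data (O1) and (O2) for $L_1$. For each letter $Q$ of $\psi$, take a new letter $Q^*$ with one more argument. Let $\theta$ say that the structure contains a pointed frame, that the complement of $W$ is non-empty, and that $\psi$ is true at the root of the $\cd$-model on this frame whose domain is the complement of $W$ and whose predicates are given by the $Q^*$. By Lemma~\ref{l:naming},
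\begin{equation}\label{e:excl}
\neg(\nu\land\theta^\approx)\in L_1.
\end{equation}
With $Q$ now ranging over $\tau\cup\{\approx\}$, put
\[
\vp\ =\ \theta^\approx\ \land\ \neg{\boxtimes}\neg\nu\ \land\ \bigwedge\nolimits_{Q}\forall\bar x\,\bigl((Q(\bar x)\to{\boxtimes}Q(\bar x))\land(\neg Q(\bar x)\to{\boxtimes}\neg Q(\bar x))\bigr).
\]

Suppose $\vp$ is true at a world $w$ of a model on a predicate frame validating the fusion. Then $\nu$ is true at a $\boxtimes$-accessible world $w'$. By (P4) and the last conjunct, $w$ and $w'$ have the same domain and interpret $\tau\cup\{\approx\}$ identically. Reinterpret the starred letters at $w'$ as at $w$. They do not occur in $\nu$, so $\nu\land\theta^\approx$ becomes true at $w'$, contrary to~\eqref{e:excl}. Hence $\neg\vp$ is valid on every predicate frame validating the fusion.

To see that $\vp$ is consistent, let $\Sigma$ be a finite set of instances, all of modal depth at most $m$. Let $\fk A$ be the $\tau$-structure consisting of $(\fk F,o)$ and a disjoint copy of the domain of $\fk K$. Define $\fk A_k$ in the same way from $(\fk F_k,o_k)$, so that $\fk A_k\equiv_k\fk A$. Let $\fk M=\fk H_m[\fk N(\fk A)]$. Obtain $\fk M^+$ from $\fk M$ by interpreting the starred letters at $r$, and only there, so that they describe $\fk K$. Then $\vp$ is true at $r$ in $\fk M^+$.

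By Lemma~\ref{l:graft}(1), it remains to check each instance $\alpha\in\Sigma$ of $L_1$ in the graft. For every $k$, it is true throughout the graft of $\fk H_m[\fk N(\fk A_k)]$, since $\fk F_k\in\Fr_\cd L_1$. By Lemma~\ref{l:graft}(2), it is true throughout the graft of $\fk M$. Every path from the graft to $r$ passes through $v$ and so is longer than $m$. Therefore $\alpha$ is also true throughout the graft of $\fk M^+$. By (P1), $\vp$ is consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
The implications (E4)$\Rightarrow$(E3) and (E2)$\Rightarrow$(E1) are immediate, and (E3)$\Rightarrow$(E2) follows from Theorem~\ref{t:transfer}. If (E4) fails, we may assume by symmetry that $\Fr_dL_1$ is not elementary. Then (E1) fails by Lemma~\ref{l:oneway} in case (C1), and by Lemma~\ref{l:lind} and Theorem~\ref{t:nontransfer} in cases (C2) and (C3).
\end{proof}

Let $\mathbf{QK}+\mathit{BF}$ be the $\cd$-logic of all monomodal frames. It is not cyclic, so Lemma~\ref{l:oneway} and Theorem~\ref{t:transfer} give a characterisation with no side conditions.

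\begin{corollary}\label{c:free}
For every $\cd$-complete logic $L$, the following are equivalent:
\begin{enumerate}
\item $L\otimes(\mathbf{QK}+\mathit{BF})$ is Kripke complete;
\item $L\otimes\Log_\cd\C$ is Kripke complete, for every elementary class $\C$;
\item $L$ is determined by an elementary class;
\item $\Fr_\cd L$ is elementary.
\end{enumerate}
\end{corollary}

For propositional logics, the analogues of items 3 and 4 are not equivalent~\cite{Fine75}.

\section{Fusions of Recursively Axiomatisable Logics}

We identify recursive axiomatisability with recursive enumerability. The next two theorems establish the two parts of Theorem~\ref{m:4}. The first uses Trakhtenbrot's theorem in the same way as~\cite{Lind69}; for the non-axiomatisability of logics of finite frames, compare~\cite{Skv05}.

\begin{theorem}\label{t:re}
Let $L=\Log_d\C$, where either $d=\cd$ and all frames in $\C$ are countable, or $\C$ is closed under subframes. If $L$ is recursively enumerable, then $\Fr_dL$ is elementary. Hence the fusion of two such logics, for the same $d$, is strongly and globally $d$-complete.
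\end{theorem}

\begin{proof}
Otherwise $L$ defines finiteness, by Lemma~\ref{l:lind}. Rename the letters of $\fin$ so that $G$ and $\approx$ do not occur in it. Let $\theta$ be a classical relational sentence in new letters, with relativisation $\theta^G$, and consider
\[
\fin\ \land\ (\exists x\,G(x)\land\theta^G)^\approx\ \land\ \forall x\forall y\,\bigl(x\approx y\leftrightarrow\neg(x\prec y)\land\neg(y\prec x)\bigr).
\]
If this sentence is $L$-consistent, it is true at a world of a $d$-model on a frame in $\C$. The structure coded there is finite, so $\theta$ has a finite model. Conversely, by (F2), any finite model of $\theta$ can be placed on the ranks of a model of $\fin$. So the sentences without finite models would be recursively enumerable, contrary to Trakhtenbrot's theorem~\cite{EFT94}. The last claim follows from Theorem~\ref{t:transfer}.
\end{proof}

\begin{theorem}\label{t:twocard}
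There is a recursively enumerable, strongly $\cd$-complete monomodal logic $L$ such that $L\otimes L'$ is Kripke incomplete for every non-trivial $\cd$-complete logic $L'$.
\end{theorem}

\begin{proof}
Let $\C$ consist of the frames on disjoint unions $\{r\}\cup A\cup B$, where $A$ is uncountable and $B$ is countable and non-empty, with the following edges. The world $r$ sees all of $A\cup B$, and each world of $A$ or $B$ sees exactly the other worlds of the same set. Let $L=\Log_\cd\C$.

With $A$ and $B$ marked by predicates, the $\cd$-models on these frames are defined by a sentence of first-order logic with the quantifier `there exist uncountably many'. That logic has a recursively enumerable set of validities and is compact for countable sets of sentences~\cite{Keisler70}. By the standard translation, $L$ is recursively enumerable and strongly $\cd$-complete. It is not cyclic, as no edge enters $r$. By Lemma~\ref{l:oneway}, it suffices to show that $\Fr_\cd L$ is not elementary.

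Write $\pi(x)$ for $N(x)\land\Box\neg N(x)$, and let $\psi$ be
\[
\Diamond p\land\Diamond\neg p\land\Box(p\to\Box p)\land\Box\exists x\,\pi(x)\land
\forall x\forall y\,\bigl(\Diamond(p\land\pi(x)\land\pi(y))\leftrightarrow\Diamond(\neg p\land\pi(x)\land\pi(y))\bigr).
\]
In a frame from $\C$, the first three conjuncts can hold only at $r$. There they force $p$ to be true throughout one of $A,B$ and false throughout the other. By the fourth conjunct, the extensions of $\pi$ at the worlds of $A$ are non-empty, and by the definition of $\pi$ they are pairwise disjoint. The same holds for $B$. The last conjunct says that these two families of sets coincide, which would give $|A|=|B|$. So $\neg\psi\in L$.

Now take a countable elementary subframe of a member of $\C$ with infinite $B$. Its two parts can be listed without repetitions as $a_0,a_1,\dots$ and $b_0,b_1,\dots$ Use the domain $\omega$, make $p$ true exactly at the $a_j$, and make $N(j)$ true exactly at $a_j$ and $b_j$. Then $\psi$ is true at $r$. So $\Fr_\cd L$ is not closed under elementary subframes.
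\end{proof}

Rybakov and Shkatov~\cite{RS20} constructed a recursively enumerable Kripke complete logic that is not determined by a class of frames defined by a single first-order sentence. By Corollary~\ref{c:free}, the logic of Theorem~\ref{t:twocard} is not the $\cd$-logic of any class defined by a set of sentences. By Theorem~\ref{t:re}, every such recursively enumerable $\cd$-complete logic needs uncountable frames.

\section{Discussion}\label{s:disc}

Completeness of first-order fusions is thus tied to first-order definability of frame classes. The following questions are not settled here.
\begin{itemize}
\item For constant domains, one case of the classification remains. In it, both logics are cyclic, at least one frame class is not elementary, and neither logic defines finiteness. By Lemma~\ref{l:lind}, a non-elementary component is then not determined by countable frames. We do not know whether such a fusion of non-trivial logics can be complete.

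\item For expanding domains, Theorem~\ref{t:class} needs some restriction such as (C3). Let $L$ be the $\cd$-logic of serial frames. Its $\xd$-frames are the serial frames in which every edge lies on a cycle, and this class is not closed under ultraproducts. The logic $L$ is $\xd$-complete: unravel a model, cut it at the required depth, and add edges from the leaves to the root. Yet the fusion of two copies of $L$ is Kripke complete, by Theorem~\ref{t:transfer}. What is the exact criterion for arbitrary $\xd$-complete logics?

\item Can the logic in Theorem~\ref{t:twocard} be chosen finitely axiomatisable?

\item Without equality, completeness always transfers for one-variable logics~\cite{KSW26}. What is the least number of variables for which it can fail?
\end{itemize}

\end{document}
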